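\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\P{\mathcal P}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Doubling and the Growth of Rank 1 Value Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Suppose that $(R,m_R)$ is a Noetherian local domain of dimension $d\ge 1$, dominated by the ring $(V,m_V)$ of a valuation $\nu$ of its quotient field. We are concerned with the problem, posed by Cutkosky and Teissier \cite{CT1}, of recognizing the semigroups
$$
S^R(\nu)=\nu(m_R\setminus\{0\}).
$$
The classical restrictions are that $S^R(\nu)$ is well ordered, of ordinal type $\omega$ when $\nu$ has rank 1 (Appendix 3 of \cite{ZS}), and that $r+\tau\le d$, where $r$ is the rational rank of $\nu$ and $\tau$ is the transcendence degree of $V/m_V$ over $R/m_R$ (Abhyankar \cite{Ab}).

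For regular local rings of dimension two the problem was solved by Spivakovsky \cite{S} when the residue field is algebraically closed, and by Cutkosky and Vinh \cite{CV} in general. In higher dimension there are constructions of special families, such as those of Moghaddam \cite{Mo} and Kashcheyeva \cite{Ka}.

Assume that $\nu$ has rank 1, and let $\Phi(x)$ be the number of values less than $x$ which $\nu$ takes on $R$, the value $0$ included. Let $s_0$ be the least positive value. The main theorem of Cutkosky, Dalili and Kashcheyeva (Theorem 2.1 of \cite{CDK}; see also \cite{C1}) is the inequality
\begin{equation}\label{eqCDK}
\Phi(ns_0)\le \ell(R/m_R^n).
\end{equation}
Thus a value semigroup has polynomial growth. In \cite{CDK} the leading coefficient of this bound is improved, and the rates of growth $n\log n$ and $n^\alpha$, for rational $\alpha\in[1,2]$, are realized in dimension two. The authors prove that a semigroup of linear growth is a value semigroup, and ask whether the same holds for polynomial growth. The bound was extended to higher rank in \cite{CT2}, and the existence of $\lim \Phi(n)/n^d$ was established in many cases in \cite{CV} and \cite{C2}. To our knowledge, the question of sufficiency has remained open.

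In this paper we show that (\ref{eqCDK}) is the first case of an inequality which holds at every scale. Let $\P_x$ be the ideal of elements of value at least $x$, and let $x^-$ be the largest value less than $x$. Theorem \ref{TheoremMain} states that
$$
\frac{\Phi(nx-x^-)}{\Phi(x)}\le \frac{\ell(R/\P_x^n)}{\ell(R/\P_x)}\le h_R(n)=e(R)n^d+O(n^{d-1}),
$$
where the function $h_R$ depends on neither $x$ nor $\nu$. For $x=s_0$ the first inequality is exactly (\ref{eqCDK}). Nothing is assumed about the characteristic or the residue field extension. It follows that value semigroups are {\it doubling}: the ratio $\Phi(2x)/\Phi(x)$ is bounded. We deduce in Corollary \ref{CorNo} that the answer to the question of \cite{CDK} is negative, and that no upper bound $x\psi(x)$ with $\psi(x)\to\infty$ is sufficient.

In Section \ref{Rates} we determine all rates of growth, in every dimension. By Theorem \ref{TheoremRates}, a function $f$ is the rate of growth of a value semigroup with invariants $d,r,\tau$ if and only if there are positive constants $c$ and $C$ such that
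$$
c\left(\frac yx\right)^r\le \frac{f(y)}{f(x)}\le C\left(\frac yx\right)^{d-\tau}\quad\mbox{for }1\le x\le y.
$$

The last two sections contain converse statements about the semigroups themselves. Theorem \ref{TheoremPoly} identifies the class which the condition of \cite{CDK} does describe: a subsemigroup $S$ of $\RR_+$ has polynomial growth if and only if it is {\it contained in} a value semigroup. Theorem \ref{TheoremApprox} shows that $S$ is doubling if and only if for every $\epsilon>0$ there are value semigroups $S'\subset S\subset S''$ whose counting functions satisfy
$$
\Phi_{S''}(x)\le\Phi_{S'}((1+\epsilon)x)\quad\mbox{for all }x>0.
$$
So doubling characterizes rank 1 value semigroups up to an arbitrarily small error. For valuations without residue field extension the error cannot be removed (Example \ref{ExGen}). We do not know whether it can be removed when residue field extensions are allowed.

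\section{Notation}\label{Not}

Local rings are Noetherian and of positive dimension. We write $\ell$ for length and $e(R)$ for multiplicity. The set $\NN$ contains $0$, while $\ZZ_+$, $\QQ_+$ and $\RR_+$ do not.

A {\it semigroup} is a nonempty subset $S$ of $\RR_+$ which is closed under addition. For $x>0$ we put
$$
\overline S=S\cup\{0\},\qquad \Phi_S(x)=|\overline S\cap[0,x)|.
$$
We call $S$ {\it locally finite} if $\Phi_S$ takes finite values. A locally finite semigroup has {\it polynomial growth} if there is an $a$ with $\Phi_S(x)\le x^a$ for all $x\ge 2$. It is {\it doubling}, with constant $K$, if
$$
\Phi_S(2x)\le K\Phi_S(x)\quad\mbox{for all }x>0.
$$
For positive functions on $[1,\infty)$, we write $f\asymp g$ if $f/g$ and $g/f$ are bounded. We say that $S$ has {\it rate of growth} $f$ if $\Phi_S\asymp f$.

A {\it value semigroup} is a semigroup $S=S^R(\nu)$, where $\nu$ is a real valued valuation dominating a local domain $R$. When $R$ and $\nu$ are given, we write $\Phi=\Phi_S$, $s_0=\min S$, and
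$$
\P_x=\{f\in R\mid\nu(f)\ge x\},\qquad \P_x^+=\{f\in R\mid \nu(f)>x\},\qquad L(x)=\ell(R/\P_x).
$$
If $x\le js_0$ then $m_R^j\subset\P_x$, so $\Phi(x)\le L(x)<\infty$. The largest element of $\overline S\cap[0,x)$ is denoted by $x^-$. We call $\nu$ {\it residually rational} if $V/m_V=R/m_R$. In this case $\ell(\P_s/\P_s^+)=1$ for all $s\in\overline S$, so that $L=\Phi$.

\section{A bound for growth at every scale}\label{Bound}

Suppose that $R$ is a local ring of dimension $d$ and embedding dimension $N$, with residue field $k$. Write ${\rm gr}_{m_R}(R)=k[Z_1,\ldots,Z_N]/J$ and fix a monomial order. Let $\Delta\subset\NN^N$ be the set of exponents of the monomials outside the initial ideal of $J$, and define
$$
h_R(n)=|\Delta\cap[0,n)^N|.
$$
If $R$ is regular then $h_R(n)=n^d$. In general $\Delta$ is a finite disjoint union of translates of coordinate subsemigroups $\NN^F$, with $F\subset\{1,\ldots,N\}$. The number of elements of $\Delta$ with coordinate sum less than $n$ is $\ell(R/m_R^n)$. Hence all of the pieces have $|F|\le d$, and exactly $e(R)$ of them have $|F|=d$. This gives
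\begin{equation}\label{eqh}
h_R(n)=e(R)n^d+O(n^{d-1}).
\end{equation}

For an $m_R$-primary ideal $I$, take the preimage in $k[Z_1,\ldots,Z_N]$ of the ideal of initial forms of $I$ in ${\rm gr}_{m_R}(R)$, and let $M(I)$ be its initial ideal. Let $\Delta(I)$ be the set of exponents of the monomials outside $M(I)$. The operation $M$ preserves inclusions, and
\begin{equation}\label{eqM}
\Delta(I)\subset\Delta,\qquad |\Delta(I)|=\ell(R/I),\qquad M(I)M(I')\subset M(II').
\end{equation}
The argument for the next lemma is essentially the one behind Lech's inequality \cite{L}.

\begin{Lemma}\label{LemmaLech}
Suppose that $I$ is $m_R$-primary and $n\in\ZZ_+$. Then $\ell(R/I^n)\le h_R(n)\ell(R/I)$.
\end{Lemma}

\begin{proof}
Write $a\in\Delta(I^n)$ as $a=nb+c$, with $b\in\NN^N$ and $c\in\{0,\ldots,n-1\}^N$. Both $c$ and $nb$ belong to $\Delta(I^n)$, since this is the complement of a monomial ideal. So $c\in\Delta$, and $b\in\Delta(I)$ because $M(I)^n\subset M(I^n)$. There are therefore at most $h_R(n)\ell(R/I)$ possibilities for $a$.
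\end{proof}

When there is a residue field extension, $L(x)/\Phi(x)$ may be unbounded, so the lemma does not apply directly to $\Phi$. We get around this by comparing both functions with the dimension of the largest graded piece.

\begin{Theorem}\label{TheoremMain}
Suppose that $\nu$ is a rank 1 valuation dominating a local domain $R$. Then for all $x>0$ and $n\in\ZZ_+$,
$$
\frac{\Phi(nx-x^-)}{\Phi(x)}\le\frac{L(nx)}{L(x)}\le\frac{\ell(R/\P_x^n)}{\ell(R/\P_x)}\le h_R(n).
$$
\end{Theorem}

\begin{proof}
Let $S=S^R(\nu)$. For $s\in\overline S$ put $g(s)=\ell(\P_s/\P_s^+)$, so that $L(y)$ is the sum of the $g(s)$ with $s<y$. Multiplication by an element of value $s'$ embeds $\P_s/\P_s^+$ in $\P_{s+s'}/\P_{s+s'}^+$. Thus
\begin{equation}\label{eqg}
g(s+s')\ge g(s)\quad\mbox{for }s,s'\in\overline S.
\end{equation}
Define
$$
\mu(x)=\max\{g(s)\mid s\in\overline S\cap[0,x)\},
$$
and choose $\sigma\le x^-$ with $g(\sigma)=\mu(x)$. For $y>0$, the $\Phi(y)$ values $\sigma+s'$ with $s'\in\overline S\cap[0,y)$ are less than $x^-+y$. By (\ref{eqg}), each of them contributes at least $\mu(x)$ to $L(x^-+y)$. We have therefore
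\begin{equation}\label{eqmu}
L(x)\le\mu(x)\Phi(x)\quad\mbox{and}\quad \mu(x)\Phi(y)\le L(x^-+y).
\end{equation}
Taking $y=nx-x^-$ gives the first inequality of the theorem. The second holds because $\P_x^n\subset\P_{nx}$, and the third is Lemma \ref{LemmaLech}.
\end{proof}

The same proof applies to a valuation of any rank, if $x$ is a positive element of the value group which is bounded by a multiple of $s_0$. For $x=s_0$ we have $x^-=0$, $\Phi(x)=1$ and $\P_x=m_R$, and we recover Theorem 2.1 of \cite{CDK} in its full generality.

\begin{Corollary}\label{CorDoubling}
Suppose that $\nu$ is a rank 1 valuation dominating a local domain $R$ of dimension $d$.
\begin{enumerate}
\item[1.] $\Phi(nx)\le h_R(n+1)\Phi(x)$ for all $x>0$ and $n\in\ZZ_+$. In particular $S^R(\nu)$ is doubling, with a constant which depends only on $R$.
\item[2.] If $\nu$ is residually rational, then $\Phi(nx)\le h_R(n)\Phi(x)$.
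\item[3.] We have
$$
\limsup_{y\to\infty}\frac{\Phi(y)}{y^d}\le e(R)\inf_{x>0}\frac{\Phi(x)}{x^d}.
$$
So if $R$ is regular, then $\lim \Phi(y)/y^d$ exists and is equal to the infimum.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement 1 holds because $nx<(n+1)x-x^-$, and 2 holds because $L=\Phi$. For 3, fix $x$, take $n=\lceil y/x\rceil$ in 1, and use (\ref{eqh}).
\end{proof}

On a regular local ring, 2 reads $\Phi(nx)\le n^d\Phi(x)$. The factor $n^d$ is optimal for each $n$. Indeed, if the members of a regular system of parameters have rationally independent values, then $\Phi(nx)/\Phi(x)\to n^d$ as $x\to\infty$.

\begin{Corollary}\label{CorNo}
Suppose that $\psi(x)\to\infty$ as $x\to\infty$. Then there is a semigroup $S\subset\QQ_+$, with least element 1, such that $\Phi_S(x)\le x\psi(x)$ for $x\gg0$ and $S$ is not a value semigroup.
\end{Corollary}

\begin{proof}
Choose integers $1=n_1<n_2<\cdots$ such that $\psi(x)\ge 2\cdot i!$ whenever $i\ge2$ and $x\ge n_i$. The set
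$$
S=\bigcup_{i\ge1}\left(\frac1{i!}\ZZ\cap[n_i,\infty)\right)
$$
is a semigroup. If $i\ge 2$ and $n_i\le x\le n_{i+1}$, then $\Phi_S(x)\le i!\,x+1\le x\psi(x)$. On the other hand, $\Phi_S(n_i)\le(i-1)!\,n_i$ and $\Phi_S(2n_i)\ge i!\,n_i$. So $S$ is not doubling.
\end{proof}

Since semigroups of linear growth are value semigroups (Section 5 of \cite{CDK}), the function $\psi$ cannot be replaced by a constant.

\section{The possible rates of growth}\label{Rates}

\begin{Theorem}\label{TheoremRates}
Suppose that $d,r\in\ZZ_+$, $\tau\in\NN$, and $f:[1,\infty)\to\RR_+$ is a function. The following are equivalent.
\begin{enumerate}
\item[1.] There is a local domain $R$ of dimension $d$, dominated by a rank 1 valuation $\nu$ of rational rank $r$ with ${\rm trdeg}_{R/m_R}V/m_V=\tau$, such that $S^R(\nu)$ has rate of growth $f$.
\item[2.] There are $c,C>0$ such that
$$
c\left(\frac yx\right)^r\le \frac{f(y)}{f(x)}\le C\left(\frac yx\right)^{d-\tau}\quad\mbox{for }1\le x\le y.
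$$
\end{enumerate}
When these conditions hold, $R$ can be taken to be the local ring at the origin of affine $d$-space over any given field $k$.
\end{Theorem}

Both exponents in 2 come from the following lemma, which rests on the familiar device of choosing a simplex of maximal volume.

\begin{Lemma}\label{LemmaSimplex}
Suppose that $A$ is a finite subset of $\QQ^\rho$ whose affine span is $\QQ^\rho$. Then there are $a_0,\ldots,a_\rho\in A$ such that, for each $n\in\NN$, the $\binom{n+\rho}{\rho}$ sets
$$
A+3(m_0a_0+\cdots+m_\rho a_\rho),\qquad m_i\in\NN,\quad m_0+\cdots+m_\rho=n,
$$
are pairwise disjoint.
\end{Lemma}

\begin{proof}
Let $a_0,\ldots,a_\rho$ span a simplex of maximal volume among those with vertices in $A$. Write $a\in A$ as $a_0+\sum_{i=1}^\rho\lambda_i(a_i-a_0)$. Replacing $a_i$ by $a$ multiplies the volume by $|\lambda_i|$, so $|\lambda_i|\le1$. In the basis $a_1-a_0,\ldots,a_\rho-a_0$, the difference of two elements of $A$ thus has coordinates of absolute value at most 2. The difference of two of the translation vectors has a coordinate of absolute value at least 3.
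\end{proof}

\begin{proof}[Proof that 1 implies 2]
It is enough to prove the inequalities with $\Phi$ in place of $f$. As $\Phi$ is nondecreasing and at least 1, it is also enough to prove them for $x\ge x_0$, with any fixed $x_0$.

Let $S=S^R(\nu)$. For large $x$, the set $A=\overline S\cap[0,x)$ contains $0$ and spans $\QQ S\cong\QQ^r$. Lemma \ref{LemmaSimplex} shows that
$$
\Phi((3n+1)x)\ge\binom{n+r}{r}\Phi(x)\quad\mbox{for }n\in\NN,
$$
which gives the lower bound.

For the upper bound we use the functions $g$ and $\mu$ from the proof of Theorem \ref{TheoremMain}. Let $k=R/m_R$, and let $\xi_1,\ldots,\xi_\tau$ be a transcendence basis of $V/m_V$ over $k$. Choose $u_0,\ldots,u_\tau\in R$, all of the same value $\sigma$, such that $\xi_i$ is the residue of $u_i/u_0$. Extend the lexicographic monomial valuation of $k(\xi_1,\ldots,\xi_\tau)$ to a valuation $w$ of $V/m_V$. It is trivial on $k$ and takes its values in $\QQ^\tau$.

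Suppose that $x>\sigma$. Choose $u\in R$ whose value $s$ satisfies $s<x$ and $g(s)=\mu(x)$. Let $W\subset V/m_V$ be the $k$-vector space of residues of the elements of $(uu_0)^{-1}\P_{s+\sigma}$. It contains $1,\xi_1,\ldots,\xi_\tau$. If $W^j$ denotes the span of the products of $j$ elements of $W$, then
$$
\dim W=g(s+\sigma)\ge\mu(x)\quad\mbox{and}\quad \dim W^j\le g(j(s+\sigma))\le\mu(2jx).
$$
The finite set $A=w(W\setminus\{0\})$ has affine span $\QQ^\tau$. Let $a_0,\ldots,a_\tau$ be given by Lemma \ref{LemmaSimplex}, and choose $v_i\in W$ with $w(v_i)=a_i$. The subspaces $v_0^{3m_0}\cdots v_\tau^{3m_\tau}W$ of $W^{3n+1}$, for $m_0+\cdots+m_\tau=n$, have pairwise disjoint sets of $w$-values. Their sum is therefore direct, and
$$
\mu((6n+2)x)\ge\binom{n+\tau}{\tau}\mu(x).
$$
Combining this with (\ref{eqmu}) and Theorem \ref{TheoremMain}, we obtain for $n\in\ZZ_+$
$$
\binom{n+\tau}{\tau}\mu(x)\Phi(nx)\le L((7n+2)x)\le h_R(7n+2)L(x)\le h_R(7n+2)\mu(x)\Phi(x).
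$$
By (\ref{eqh}), $\Phi(nx)/\Phi(x)$ is at most a constant times $n^{d-\tau}$.
\end{proof}

For the converse we run several sequences of key polynomials side by side, one for each of several primes. A single sequence of this kind is the classical construction of \cite{M} and \cite{S}, which is also used in \cite{CDK} and \cite{CT2}.

\begin{proof}[Proof that 2 implies 1]
Letting $y\to\infty$, we see that $m=d-\tau-r\ge0$. The function $F(x)=f(x)/x^r$ satisfies
$$
c\le F(y)/F(x)\le C(y/x)^m\quad\mbox{for }1\le x\le y.
$$
It suffices to find a residually rational valuation, centered at the origin of a polynomial ring $k[z,y_1,\ldots,y_m]$, with $\nu(z)=1$ and with semigroup $T\subset\QQ_+$ such that $\Phi_T\asymp xF(x)$. Indeed, adjoin $r-1$ variables with positive values $\gamma_1,\ldots,\gamma_{r-1}$, where $1,\gamma_1,\ldots,\gamma_{r-1}$ are rationally independent, and $\tau$ variables with value 1. Extend $\nu$ by taking the least value of a term. The result is a valuation on a polynomial ring in $d$ variables with the required $r$ and $\tau$. Its set of values is $\overline T\oplus\NN\gamma_1\oplus\cdots\oplus\NN\gamma_{r-1}$. Since $T$ is doubling, the rate of growth is $x^{r-1}\Phi_T(x)\asymp f$.

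If $F$ is bounded, then $F\asymp1$. We then take $y_1,\ldots,y_m\in zk[[z]]$ algebraically independent over $k(z)$, with the $z$-adic valuation.

Assume that $F$ is unbounded, so that $m>0$. The function
$$
G(x)=\inf_{v\ge1}F(v)^{1/m}\max\{1,x/v\}
$$
satisfies $G\asymp F^{1/m}$ and $G(x)\le G(y)\le (y/x)G(x)$ for $x\le y$. In particular it is continuous. Multiply it by a constant so that $G(1)=1$.

Fix a prime $p$. For $j\in\NN$ let $b_j$ be the least $x\ge 1$ with $G(x)=p^j$. Then $b_0=1$ and $b_{j+1}\ge pb_j$. Put $\beta_0=1$, and let $\beta_j$ be the least rational number with denominator exactly $p^j$ which exceeds $\max\{b_j,p\beta_{j-1}\}$. It exceeds this maximum by at most $2p^{-j}$, so $\beta_j/b_j\le\beta_{j-1}/b_{j-1}+2p^{-j}$. By induction,
\begin{equation}\label{eqbeta}
b_j\le\beta_j\le3b_j\quad\mbox{and}\quad(p-1)(\beta_1+\cdots+\beta_j)<p\beta_j<\beta_{j+1}.
\end{equation}
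The sums $a_1\beta_1+\cdots+a_j\beta_j$ with $0\le a_l<p$ represent each class of $p^{-j}\ZZ/\ZZ$ exactly once. So for $j\ge1$ there is an expression
$$
p\beta_j=a_0+a_1\beta_1+\cdots+a_{j-1}\beta_{j-1}
$$
with integers $a_l$, where $0\le a_l<p$ for $l\ge1$, and $a_0>0$ by (\ref{eqbeta}). Define polynomials in $k[z,y]$ by $P_1=y$ and
\begin{equation}\label{eqkey}
P_j^p=z^{a_0}P_1^{a_1}\cdots P_{j-1}^{a_{j-1}}+P_{j+1}.
\end{equation}
Then $P_j$ is monic in $y$ of degree $p^{j-1}$.

Carry this out for $m$ distinct primes $p_i$, obtaining $b_{ij}$, $\beta_{ij}$ and $P_{ij}\in k[z,y_i]$. Give $z$ weight 1 and $P_{ij}$ weight $\beta_{ij}$. Call a monomial $z^a\prod P_{ij}^{a_{ij}}$ {\it reduced} if $a_{ij}<p_i$ for all $i,j$. By consideration of degrees, the reduced monomials form a $k$-basis of $k[z,y_1,\ldots,y_m]$. Their weights are distinct, because $\QQ/\ZZ$ is the direct sum of its primary parts. Define the value $\nu$ of a nonzero polynomial to be the least weight in its expansion.

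Every monomial in $z$ and the $P_{ij}$ is a reduced monomial of the same weight plus a linear combination of reduced monomials of larger weight. This follows from (\ref{eqkey}) by induction, first on the total degree in the $y_i$ and then on the number of factors $P_{ij}$. Indeed, compared with $P_j^p$, the first term on the right of (\ref{eqkey}) has the same weight and smaller degree. The second has larger weight, the same degree and fewer factors. Hence $\nu$ is a valuation. It is residually rational since the weights are distinct, and $\overline T$ is the set of weights of the reduced monomials.

For $x\ge1$, let $J_i$ be the largest $j$ with $b_{ij}\le x$. Then $G(x)/p_i<p_i^{J_i}\le G(x)$. A reduced monomial of weight less than $x$ has $a<x$ and involves only the $P_{ij}$ with $j\le J_i$. Conversely, by (\ref{eqbeta}), every reduced monomial with these two properties has weight less than $C'x$, where $C'=1+3\sum p_i$. Thus
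$$
\Phi_T(x)\le\lceil x\rceil\prod_{i=1}^mp_i^{J_i}\le\Phi_T(C'x).
$$
Since $T$ is doubling, $\Phi_T\asymp xG(x)^m\asymp xF(x)$.
\end{proof}

For instance, rational rank 1 valuations on a regular local ring of dimension $d$ realize $x^\alpha$ for every real $\alpha\in[1,d]$. They also realize functions $f$ for which $\log f(x)/\log x$ has lower limit 1 and upper limit $d$.

\section{Valuations defined by generic series}\label{Generic}

In this section we construct large value semigroups inside a given locally finite semigroup $U$. The use of generalized power series to produce valuations goes back to \cite{MS}. We take series with indeterminate coefficients, so that we can differentiate with respect to the coefficients.

Let $k_0$ be any field, and let $k=k_0(c_{i,u}\mid i\in\ZZ_+,\ u\in U)$, where the $c_{i,u}$ are indeterminates. Let $k[[U]]$ be the domain of formal series $\sum_{u\in\overline U}a_ut^u$ with $a_u\in k$, and let $\nu$ be the order in $t$. For $i,N\in\ZZ_+$, put
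$$
X_i=\sum_{u\in U}c_{i,u}t^u,\qquad \Sigma_N=\nu(k[X_1,\ldots,X_N]\setminus\{0\}),\qquad L_N(x)=|\Sigma_N\cap[0,x)|.
$$
The quotient of $k[[U]]$ by the ideal of series of order at least $x$ has dimension $\Phi_U(x)$ over $k$. The image of $k[X_1,\ldots,X_N]$ in this quotient has dimension $L_N(x)$.

\begin{Lemma}\label{LemmaRegular}
Suppose that $E\subset U$ is finite. Then there is a localization $R$ of a polynomial ring in $N+|E|$ variables over $k$, dominated by a residually rational valuation $\nu$, such that
$$
(\Sigma_N\setminus\{0\})\cup E\subset S^R(\nu)\subset U.
$$
\end{Lemma}

\begin{proof}
Write $E=\{e_{N+1},\ldots,e_n\}$. Put $Y_i=X_i$ for $i\le N$, and $Y_i=\sum_{u\ge e_i}c_{i,u}t^u$ for $N<i\le n$. The ring $R=k[Y_1,\ldots,Y_n]_{(Y_1,\ldots,Y_n)}$ has the stated properties, provided that the $Y_i$ are algebraically independent over $k$.

Suppose that $h\in k[Z_1,\ldots,Z_n]$ and $h(Y)=0$. Choose $u\in U$ larger than the elements of $E$, and such that the coefficients of $h$ lie in $k'=k_0(c_{i,u'}\mid u'\ne u)$. We have $Y_i=Y_i'+c_{i,u}t^u$ with $Y_i'\in k'[[U]]$. Comparison of coefficients shows that $c_{1,u},\ldots,c_{n,u}$ are algebraically independent over $k'[[U]]$. So $h(Y_1'+t^uZ_1,\ldots,Y_n'+t^uZ_n)$ is the zero polynomial. This substitution is invertible over the quotient field of $k'[[U]]$, and hence $h=0$.
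\end{proof}

\begin{Lemma}\label{LemmaDerivative}
Suppose that $h\in k[Z_1,\ldots,Z_N]$ satisfies $\nu(h(X))\ge x$, and that $\frac{\partial h}{\partial Z_i}(X)$ is nonzero, of value $\gamma$. Then
$$
(\gamma+\overline U)\cap[0,x)\subset\Sigma_N.
$$
\end{Lemma}

\begin{proof}
Certainly $\gamma\in\Sigma_N$. Suppose that $u\in U$ and $\gamma+u<x$. The derivation $\theta=\partial/\partial c_{i,u}$ of $k$, applied to coefficients, is a derivation of $k[[U]]$ which does not decrease orders. Let $h^\theta\in k[Z_1,\ldots,Z_N]$ be obtained by applying $\theta$ to the coefficients of $h$. By the chain rule,
$$
h^\theta(X)=\theta(h(X))-t^u\frac{\partial h}{\partial Z_i}(X).
$$
The first term on the right has order at least $x$, and the second has order $\gamma+u$. So $\nu(h^\theta(X))=\gamma+u$.
\end{proof}

To apply this lemma we need a polynomial of large value which has a derivative of small value. We find one by linear algebra. As in Stepanov's method for counting points on curves, we exploit the fact that $p$-th powers are constants for differentiation in characteristic $p$. Let $p$ be the characteristic of $k_0$ if this is positive, and let $p=2$ otherwise. Put $q=2p$.

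\begin{Lemma}\label{LemmaCount}
For all $x>0$ and $N\in\ZZ_+$,
$$
L_N(x)\ge\min_{j\in\NN}N^j\,\Phi_U(x/q^{j+1}).
$$
\end{Lemma}

\begin{proof}
Suppose first that $k_0$ has characteristic $p$. We show that
\begin{equation}\label{eqrec}
L_N(x)\ge\min\{\Phi_U(x/q),\ NL_N(x/q)\}.
\end{equation}
Let $l=L_N(x/q)$, and choose $a_1,\ldots,a_l\in k[Z_1,\ldots,Z_N]$ such that the $a_j(X)$ have distinct values less than $x/q$. Assume that $L_N(x)<Nl$. Then the $Nl$ series $X_ia_j(X)^p$ are linearly dependent modulo series of order at least $x$. So there are $\lambda_{ij}\in k$, not all zero, such that
$$
h=\sum_{i=1}^NZ_i\sum_{j=1}^l\lambda_{ij}a_j^p
$$
satisfies $\nu(h(X))\ge x$. Now $\partial h/\partial Z_i=\sum_j\lambda_{ij}a_j^p$, and the $a_j(X)^p$ have distinct values less than $px/q=x/2$. Thus some $\frac{\partial h}{\partial Z_i}(X)$ has value less than $x/2$. Lemma \ref{LemmaDerivative} gives $L_N(x)\ge\Phi_U(x/2)\ge\Phi_U(x/q)$, which proves (\ref{eqrec}).

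For large $j$ we have $L_N(x/q^j)=1=\Phi_U(x/q^{j+1})$. The lemma follows on iterating (\ref{eqrec}).

Now suppose that $k_0$ has characteristic zero. The number $L_N(x)$ is the rank of the matrix formed by the coefficients of $t^u$, for $u<x$, in the monomials in $X_1,\ldots,X_N$. The entries lie in the polynomial ring $\ZZ[c_{i,u}]$, and their reductions modulo 2 form the corresponding matrix for the field $\mathbb F_2$. Reduction cannot increase the rank, so the bound follows from the case of characteristic 2.
\end{proof}

\begin{Proposition}\label{PropKey}
Suppose that $D>0$, $0<\epsilon<1$ and $N>(q/\epsilon)^D$. Suppose that $x>0$ satisfies
\begin{equation}\label{eqgood}
\Phi_U(x)\le(x/y)^D\Phi_U(y)\quad\mbox{for }0<y\le x/2.
\end{equation}
Then there is a $\gamma\in\overline U$ such that $\gamma<\epsilon x$ and $(\gamma+\overline U)\cap[0,x)\subset\Sigma_{2N}$.
\end{Proposition}

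\begin{proof}
Let $l=L_N(\epsilon x)$. By Lemma \ref{LemmaCount}, (\ref{eqgood}) and the inequality $N>q^D$,
$$
l\ge\min_{j\in\NN}N^j\left(\frac{\epsilon}{q^{j+1}}\right)^D\Phi_U(x)=\left(\frac\epsilon q\right)^D\Phi_U(x)>\frac{\Phi_U(x)}N.
$$
Choose $a_1,\ldots,a_l\in k[Z_1,\ldots,Z_N]$ such that the $a_j(X)$ have distinct values less than $\epsilon x$. Since $Nl>\Phi_U(x)$, there are $\lambda_{ij}\in k$, not all zero, such that
$$
h=\sum_{i=1}^NZ_{N+i}\sum_{j=1}^l\lambda_{ij}a_j\in k[Z_1,\ldots,Z_{2N}]
$$
satisfies $\nu(h(X))\ge x$. For some $i$, the series $\frac{\partial h}{\partial Z_{N+i}}(X)=\sum_j\lambda_{ij}a_j(X)$ has value $\gamma<\epsilon x$. Apply Lemma \ref{LemmaDerivative}, with $2N$ in place of $N$.
\end{proof}

\section{How far is a semigroup from being a value semigroup?}\label{HowFar}

All value semigroups constructed in this section come from Lemma \ref{LemmaRegular}. They are therefore semigroups of residually rational valuations on regular local rings, which may be taken to contain any prescribed field.

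\begin{Theorem}\label{TheoremPoly}
A semigroup $S\subset\RR_+$ is contained in a value semigroup if and only if it has polynomial growth. The value semigroup can be chosen to generate the same group as $S$.
\end{Theorem}

\begin{proof}
Necessity follows from (\ref{eqCDK}). Suppose that $S$ has polynomial growth, and rescale so that $\min S=1$. Let $\Gamma$ be the group generated by $S$. For $\gamma\in\Gamma$ define
$$
\|\gamma\|=\min\{(s+s')^{1/3}\mid s,s'\in\overline S\mbox{ and }\gamma\equiv s-s'\bmod\ZZ\}.
$$
(Taking a root of a length function is a device familiar from Assouad's embedding theorem \cite{As}.) The number $\|\gamma\|$ depends only on the class of $\gamma$ modulo $\ZZ$. We have $\|\gamma\pm\gamma'\|\le\|\gamma\|+\|\gamma'\|$, and $\|s\|\le s^{1/3}\le s$ for $s\in S$. Hence
$$
U=\{\gamma\in\Gamma\mid\gamma>0\mbox{ and }\gamma\ge\|\gamma\|\}
$$
is a semigroup containing $S$. The elements of $\overline U$ which are less than $x$ lie in at most $\Phi_S(x^3)^2$ classes modulo $\ZZ$. So there is a $b>0$ such that
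$$
\Phi_U(x)\le\lceil x\rceil\Phi_S(x^3)^2\le x^b\quad\mbox{for }x\ge2.
$$
Put $D=2b$ and $\epsilon=1/4$, and fix $N>(q/\epsilon)^D$. Let $E$ be the finite set of those $s\in S$ for which $s^{1/3}+1>\sqrt s/2$. It contains every element of $S$ less than 2. Let $T\subset U$ be the value semigroup which Lemma \ref{LemmaRegular} associates to $2N$ and $E$. We must show that each $s\in S\setminus E$ lies in $T$.

The interval $(0,s]$ is a finite union of intervals $(v,v']$ on which $\Phi_U$ is constant. So $\Phi_U(y)/y^D$ attains its minimum on $(0,s]$ at some point $x$. This $x$ satisfies (\ref{eqgood}). Moreover
$$
x^{-D}\le\Phi_U(x)x^{-D}\le\Phi_U(s)s^{-D}\le s^{-D/2},
$$
so that $\sqrt s\le x\le s$. Let $\gamma\in\overline U$, with $\gamma<x/4$, be given by Proposition \ref{PropKey}. Let $u$ be the element of $s-\gamma+\ZZ$ with
$$
\|s-\gamma\|<u\le\|s-\gamma\|+1.
$$
Then $u\in U$. Since $\|\gamma\|\le\gamma$,
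$$
\gamma+u\le2\gamma+s^{1/3}+1<\frac x2+\frac{\sqrt s}2\le x.
$$
Thus $\gamma+u\in T$. Finally, $s-(\gamma+u)$ is a positive integer and $1\in E\subset T$, so $s\in T$.
\end{proof}

To approximate a doubling semigroup from outside, we need to know that its small elements have a common multiple which is not much larger. The proof uses Ruzsa's covering argument \cite{R}.

\begin{Lemma}\label{LemmaCover}
Suppose that $S$ is doubling with constant $K$, and $x>0$. Then there is a $w\in\overline S$ such that $w<(K^2+2)x$ and $w-b\in\overline S$ for all $b\in\overline S\cap[0,x)$.
\end{Lemma}

\begin{proof}
Let $B=\overline S\cap[0,x)$. Since $|B+B|\le K|B|$, there is a $v\in B+B$ for which $A=B\cap(v-B)$ has at least $|B|/K$ elements. Let $E\subset B$ be maximal such that the sets $e+A$, for $e\in E$, are pairwise disjoint. These sets lie in $B+B$, so $|E|\le K^2$. Put $w=v+\sum_{e\in E}e$. By maximality, each $b\in B$ can be written as $b=e+a-a'$ with $e\in E$ and $a,a'\in A$. Then
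$$
w-b=(v-a)+a'+\sum_{e'\in E\setminus\{e\}}e'
$$
is a sum of elements of $B$.
\end{proof}

\begin{Theorem}\label{TheoremApprox}
Suppose that $S\subset\RR_+$ is a locally finite semigroup. The following are equivalent.
\begin{enumerate}
\item[1.] $S$ is doubling.
\item[2.] For every $\epsilon>0$ there are value semigroups $S'$ and $S''$ such that $S'\subset S\subset S''$ and
$$
\Phi_{S''}(x)\le\Phi_{S'}((1+\epsilon)x)\quad\mbox{for all }x>0.
$$
\item[3.] $S$ has the same rate of growth as some value semigroup.
\end{enumerate}
\end{Theorem}

\begin{proof}
Value semigroups are doubling by Corollary \ref{CorDoubling}. It follows that 2 implies 3 and that 3 implies 1.

Suppose that $S$ is doubling with constant $K\ge2$. For $y\le x/2$ we have
$$
\Phi_S(x)\le K^{\lceil\log_2(x/y)\rceil}\Phi_S(y)\le(x/y)^{2\log_2K}\Phi_S(y).
$$
So a doubling semigroup satisfies (\ref{eqgood}) for all $x$ with a single $D$, and Proposition \ref{PropKey} applies to it for all $x$ with a single $N$.

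Fix $\delta\in(0,1/2)$. Apply Proposition \ref{PropKey} to $U=S$, with $\delta$ in place of $\epsilon$. Together with Lemma \ref{LemmaRegular}, this gives a value semigroup $S'\subset S$ such that
\begin{equation}\label{eqinner}
\Phi_{S'}(x)\ge\Phi_S((1-\delta)x)\quad\mbox{for all }x>0.
\end{equation}

To construct $S''$, consider instead
$$
U=\{s-s'\mid s\in S,\ s'\in\overline S,\ s'\le\delta s\}.
$$
This is a semigroup containing $S$. If $u=s-s'$ is written in this way, then $s\le2u$. So $u<x$ implies $s'<2\delta x$. Let $w$ be given by Lemma \ref{LemmaCover} for the bound $2\delta x$. Addition of $w$ maps $\overline U\cap[0,x)$ into $\overline S$. With $C=2(K^2+2)$, we obtain
\begin{equation}\label{eqouter}
\Phi_S(x)\le\Phi_U(x)\le\Phi_S((1+C\delta)x)\quad\mbox{for all }x>0.
\end{equation}
In particular $U$ is doubling. Choose $N$ so that Proposition \ref{PropKey} applies to $U$ for all $x$, with $\delta/4$ in place of $\epsilon$. Let $S''\subset U$ be a value semigroup containing $\Sigma_{2N}\setminus\{0\}$.

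Suppose that $s\in S$. Taking $x=2s$, we find $\gamma\in\overline U$ such that $\gamma<\delta s/2$ and $(\gamma+U)\cap(0,2s)\subset S''$. Write $\gamma=s_1-s_2$ with $s_1,s_2\in\overline S$ and $s_1\le2\gamma$. Then $s_1<\delta s$, so
$$
s-\gamma=(s+s_2)-s_1\in U.
$$
Hence $s\in S''$, and we have shown that $S\subset S''$. By (\ref{eqinner}) and (\ref{eqouter}),
$$
\Phi_{S''}(x)\le\Phi_U(x)\le\Phi_{S'}\left(\frac{1+C\delta}{1-\delta}\,x\right).
$$
This gives 2 when $\delta$ is small enough.
\end{proof}

With residually rational valuations, one cannot always take $S'=S$. The obstruction is that an ideal of large colength has few generators compared with its colength. We need only a crude form of this fact, for which sharp estimates are due to Brian\c{c}on and Iarrobino \cite{BI}. Semigroups similar to the following one are used for another purpose in \cite{CT2}.

\begin{Example}\label{ExGen}
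The semigroup
$$
S=\bigcup_{i\ge0}\left(2^{-i}\ZZ\cap[2^i,\infty)\right)
$$
has rate of growth $x^2$, and so is doubling. It is not the semigroup of a residually rational valuation dominating a local domain.
\end{Example}

\begin{proof}
For integers $n$ with $2^i\le n<2^{i+1}$ we have $|S\cap[n,n+1)|=2^i$. This gives the rate of growth.

Suppose that $S=S^R(\nu)$ with $\nu$ residually rational, and let $N$ be the embedding dimension of $R$. Choose $z\in R$ of value 1, and put $I_n=\P_n+zR$ for $n\ge2$. Since $(\P_n:z)=\P_{n-1}$,
$$
\ell(R/I_n)=L(n)-L(n-1)=|S\cap[n-1,n)|.
$$
Take $n=2^i$ and $l=2^{i-1}$. Then $\ell(R/I_n)=l$ and $\ell(R/I_{n+1})=2l$. As $m_RI_n\subset I_{n+1}$, it follows from (\ref{eqM}) that $(Z_1,\ldots,Z_N)M(I_n)$ has colength at least $2l$. So the monomial ideal $M(I_n)$ has at least $l$ minimal generators.

At most $(2N)^N$ of these generators have all exponents less than $2N$. A generator which is divisible by $Z_j^{2N}$ yields, on division by $Z_j,\ldots,Z_j^{2N}$, a set of $2N$ monomials outside $M(I_n)$. For fixed $j$ these sets are pairwise disjoint, since no minimal generator divides another. So there are at most $l/(2N)$ such generators for each $j$. We conclude that $l\le(2N)^N+l/2$, which is false for large $i$.
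\end{proof}

This argument depends on the equality $L=\Phi$. We leave open the question of whether every doubling semigroup is a value semigroup when arbitrary residue field extensions are allowed.

\end{document}
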